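\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Ann}{ann}
\DeclareMathOperator{\HH}{H}

\begin{document}

\title[Frobenius maps on injective hulls]
{Short proofs of Katzman's formulas for weak parameter test ideals and tight closure in injective hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A35; Secondary 13C11, 13D45}

\begin{abstract}
Katzman gave formulas for the weak parameter test ideals of a complete Cohen--Macaulay local ring, and for the tight closure of Frobenius-stable submodules of the injective hull of the residue field when its algebra of Frobenius maps has one generator. We deduce both, in full generality, from a single consequence of Matlis duality and the flatness of Frobenius. The argument also replaces the infinite intersection in the second formula by one of its terms.
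\end{abstract}

\maketitle

\section{Introduction}\label{Section: Introduction}

We begin with the notions from tight closure theory that enter the two formulas (cf.~\cite{HH}). Let $A$ be a Noetherian ring of prime characteristic $p$, and let $A^\circ$ be the complement of the union of its minimal primes. Write $F^e_A$ for extension of scalars along $a\mapsto a^{p^e}$, so that $a\otimes bm=ab^{p^e}\otimes m$ in $F^e_A(M)$. For $A$-modules $N\subseteq M$, let $N^{[p^e]}$ be the image of $F^e_A(N)$ in $F^e_A(M)$. The \emph{tight closure} $N^*_M$ consists of those $m\in M$ for which some $b\in A^\circ$ satisfies $b\otimes m\in N^{[p^j]}$ for all $j\gg0$.

An element $c\in A^\circ$ is a \emph{$p^e$-weak test element for the pair $(N,M)$} if
\[
m\in N^*_M\quad\Longrightarrow\quad c\otimes m\in N^{[p^j]}\ \text{ for all } j\geq e;
\]
the reverse implication is automatic. When $A$ is local, a \emph{$p^e$-weak parameter test element} is one that has this property for every pair $(\mathbf xA,A)$ with $\mathbf x$ a system of parameters. These elements generate the \emph{$p^e$-weak parameter test ideal}. For $e=0$ one speaks of \emph{parameter test elements}; every test element is one.

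\bigskip
The paper \cite{K2} has two main results. Its Theorem 3.4 computes all the weak parameter test ideals of a complete Cohen--Macaulay ring, extending the $F$-injective case in \cite{K1}. Its Theorem 5.5 computes the tight closure of certain submodules of the injective hull of the residue field. We reprove them as Theorems \ref{Theorem: parameter} and \ref{Theorem: tight closure}. No finiteness of the Frobenius map is assumed.

In \cite{K2} the first formula is obtained by intersecting the graded annihilators of positive height of all Frobenius-stable submodules of top local cohomology. The second is obtained from a description of the nilpotent part of a quotient of the injective hull, together with the Hartshorne--Speiser--Lyubeznik bound on nilpotency. These arguments draw on the functors $\Delta^e$ and $\Psi^e$ of \cite{K1}, on the commutation of Frobenius with Matlis duality \cite[Lemma 4.1]{L}, and on the intersection flatness of Frobenius. None of this is needed below. We read each ideal in the formulas as a condition on a single element of the injective hull, and compare that condition with the definition of tight closure.

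We know of no other proof of either theorem in full generality. The closest later work is that of Katzman, Murru, V\'elez and Zhang \cite[Theorems 6.2 and 6.3]{KMVZ}, which computes the ordinary parameter test ideal, also for non-local rings, again by means of $\Delta^1$ and intersection flatness. Our proof of Theorem \ref{Theorem: parameter} shares with it the description of tight closure in top local cohomology as the largest stable submodule killed by a test element. That idea goes back to Smith \cite{Sm}, and Sharp \cite{Sh} studied weak parameter test elements from the same viewpoint. For $F$-finite rings, test ideals can also be treated by Cartier operators (cf.~\cite{B2} and \cite[\S4]{M2}). Our lemmas are known in substance, and we indicate their origins as we prove them; the contribution here is the short route from them to the theorems.

\bigskip
From now on $(R,\mathfrak m)$ is a complete regular local ring of characteristic $p$, $I$ is a proper ideal, and $S=R/I$. The injective hulls of the residue fields of $R$ and $S$ are $E$ and $E_S=\Ann_E I$. The proofs use the following three standard facts.

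\begin{enumerate}
\item[(M)] \emph{Matlis duality} (cf.~\cite[\S3.2]{BH} and \cite[Theorem 5.21]{SV}). The map $A\mapsto\Ann_E A$ is an inclusion-reversing bijection from the ideals of $R$ to the submodules of $E$, with inverse $M\mapsto(0:_RM)$. Every non-zero element of an $S$-module has non-zero image under some $S$-linear map to $E_S$.

\item[(K)] \emph{Kunz's theorem} \cite[Theorem 2.1]{Ku}. The functors $F^e_R$ are exact.

\item[(C)] \emph{Top local cohomology} (cf.~\cite[\S3.5]{BH} and \cite[\S4]{Sh}). Let $A$ be a Cohen--Macaulay local ring of characteristic $p$ with a system of parameters $\mathbf x=(x_1,\dots,x_d)$, and put $\mathbf x^t=(x_1^t,\dots,x_d^t)$. The top local cohomology module of $A$ is $\varinjlim_t A/\mathbf x^tA$, where the maps are multiplication by $x_1\cdots x_d$ and are injective. Write $[a/\mathbf x]$ for the image of $a+\mathbf xA$. The natural Frobenius map $\varphi$ on this module satisfies $\varphi[a/\mathbf x]=[a^p/\mathbf x^p]$ for every $\mathbf x$. When $A=R$, the module is $E$.
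\end{enumerate}

Let $\mathcal F^e(E_S)$ be the $S$-module of additive maps $\psi:E_S\to E_S$ with $\psi(sm)=s^{p^e}\psi(m)$, and let $\mathcal F(E_S)=\bigoplus_{e\geq0}\mathcal F^e(E_S)$, a ring under composition. The members of $\mathcal F^1(E_S)$ are the restrictions of the maps $u\varphi:E\to E$ with $u\in(I^{[p]}:_RI)$ (cf.~\cite[Proposition 5.2]{LS} and \cite[Chapter 3]{B1}). Given such a $u$, we set $T=u\varphi$ on all of $E$. Then $TE_S\subseteq E_S$ and
\[
T^e=u^{\nu_e}\varphi^e,\qquad\text{where }\nu_0=0\text{ and }\nu_e=1+p+\dots+p^{e-1}.
\]

\begin{defi}\label{Definition: operations}
Let $B\subseteq R$ be an ideal, $e\geq0$ and $r\geq1$.
\begin{enumerate}
\item[(a)] $I_e(B)$ is the smallest ideal $A$ with $B\subseteq A^{[p^e]}$.
\item[(b)] $B^{\star^r u}$ is the smallest ideal $A\supseteq B$ with $u^{\nu_r}A\subseteq A^{[p^r]}$. We abbreviate $B^{\star^1u}$ to $B^{\star u}$.
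\item[(c)] $B^{\sharp u}=\bigcap_{k\geq0}\bigl(I_k(u^{\nu_k}B)+I\bigr)$.
\end{enumerate}
\end{defi}

These are the operations of \cite{K1,K2}. In (b), the element $u^{\nu_r}$ is the one that defines $T^r$, as in the proof of \cite[Theorem 5.5]{K2}.

Section \ref{Section: Basic} interprets the first two operations inside $E$, and shows at the same time that the required smallest ideals exist. Sections \ref{Section: Weak} and \ref{Section: Tight}, which are independent of each other, contain the two theorems.

\section{Basic properties of annihilators in $E$}\label{Section: Basic}

Fix $u$ and $T=u\varphi$ as above. The following lemma is a form of \cite[Theorem 2.4(b)]{K2}. We derive it directly from the standard isomorphism $F^e_R(E)\cong E$.

\begin{lem}\label{Lemma: basic}
For all ideals $A,B\subseteq R$ and all $e\geq0$,
\[
B\,T^e(\Ann_EA)=0\quad\Longleftrightarrow\quad u^{\nu_e}B\subseteq A^{[p^e]}.
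\]
\end{lem}

\begin{proof}
The functor $F^e_R$ commutes with direct limits, and carries the system $\{R/\mathbf x^tR\}_t$ of (C) to its cofinal subsystem $\{R/\mathbf x^{tp^e}R\}_t$. Hence $b\otimes m\mapsto b\varphi^e(m)$ is an isomorphism $F^e_R(E)\to E$. Let $a_1,\dots,a_n$ generate $A$, and apply the exact functor $F^e_R$ to
\[
0\longrightarrow\Ann_EA\longrightarrow E\xrightarrow{\ (a_1,\dots,a_n)\ }E^n.
\]
The last map becomes $(a_1^{p^e},\dots,a_n^{p^e})$, so $\varphi^e(\Ann_EA)$ generates $\Ann_EA^{[p^e]}$. The left-hand condition therefore says that $u^{\nu_e}B$ kills $\Ann_EA^{[p^e]}$. By (M), this is the right-hand condition.
\end{proof}

Versions of the next lemma appear in \cite[Theorem 4.6]{K1} and in \cite[Theorem 4.8 and Definition 5.4]{K2}.

\begin{lem}\label{Lemma: operations}
Let $B\subseteq R$ be an ideal, $e\geq0$ and $r\geq1$. The ideals $I_e(u^{\nu_e}B)$ and $B^{\star^ru}$ exist, and
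\begin{enumerate}
\item[(a)] $\Ann_E I_e(u^{\nu_e}B)=\{m\in E\mid BT^em=0\}$,
\item[(b)] $\Ann_E B^{\star^ru}=\{m\in E\mid BT^{ir}m=0\text{ for all }i\geq0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The set on the right of (a) is the largest submodule $\Ann_EA$ with $BT^e(\Ann_EA)=0$. By (M) and Lemma \ref{Lemma: basic}, it corresponds to the smallest ideal $A$ with $u^{\nu_e}B\subseteq A^{[p^e]}$.

The set on the right of (b) is the largest submodule $\Ann_EA$ that is killed by $B$ and is stable under $T^r$. Stability means $AT^r(\Ann_EA)=0$. So, in the same way, this set corresponds to the smallest ideal $A\supseteq B$ with $u^{\nu_r}A\subseteq A^{[p^r]}$.
\end{proof}

\section{Weak parameter test ideals}\label{Section: Weak}

Here $S$ is Cohen--Macaulay of dimension $d$ with a canonical module $\omega\subseteq S$, and $H=\HH^d_{\mathfrak m}(S)$. The data in the formula are chosen as in \cite[\S3]{K2}. The inclusion of $\omega$ induces a surjection
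\[
\Upsilon:E_S=\HH^d_{\mathfrak m}(\omega)\longrightarrow H.
\]
The Frobenius map of $S$ preserves the ideal $\omega$, and so induces a Frobenius map $T=u\varphi$ on $E_S$ with $\Upsilon T=\varphi\Upsilon$. Finally, $J\subseteq R$ is an ideal with $\ker\Upsilon=\Ann_{E_S}J$.

\begin{thm}[{cf.~\cite[Theorem 3.4]{K2}}]\label{Theorem: parameter}
Suppose that $c\in R$ maps to a test element of $S$, or merely to a parameter test element, and put $L=(cJ+I)^{\star u}$. For every $e\geq0$, the $p^e$-weak parameter test ideal of $S$ is
\[
\bigl(L^{[p^e]}:_R u^{\nu_e}J\bigr)S.
\]
\end{thm}

\begin{proof}
Put $V=\Ann_EL$. Since $TE_S\subseteq E_S$, Lemma \ref{Lemma: operations}(b) gives
\[
V=\{m\in E_S\mid cJT^jm=0\text{ for all }j\geq0\}.
\]
In particular $TV\subseteq V$.

Consider $a\in S$, a system of parameters $\mathbf x$ of $S$, and $m\in E_S$ with $\Upsilon(m)=[a/\mathbf x]$. Every pair $(a,\mathbf x)$ occurs because $\Upsilon$ is onto, and every $m$ occurs by (C). For $b\in R$ and $j\geq0$ we have $\Upsilon(bT^jm)=[ba^{p^j}/\mathbf x^{p^j}]$. The maps in (C) are injective, so
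\begin{equation}\label{eqn: parameter}
ba^{p^j}\in(\mathbf xS)^{[p^j]}\quad\Longleftrightarrow\quad bJT^jm=0.
\end{equation}
Taking $b=c$ shows that $a\in(\mathbf xS)^*$ if and only if $m\in V$.

Now let $b\in R$ have image in $S^\circ$. By \eqref{eqn: parameter}, this image is a $p^e$-weak parameter test element if and only if $bJT^jV=0$ for all $j\geq e$. As $TV\subseteq V$, this is the single condition $bJT^eV=0$. By Lemma \ref{Lemma: basic}, that condition is $b\in(L^{[p^e]}:_Ru^{\nu_e}J)$.

Thus the $p^e$-weak parameter test elements are exactly the elements of $S^\circ$ in the stated ideal. This ideal contains the image of $c$, so it lies in no minimal prime. By prime avoidance it is generated by its elements in $S^\circ$.
\end{proof}

\section{Tight closure in $E_S$}\label{Section: Tight}

We now drop the hypotheses of Section \ref{Section: Weak}. Instead we assume that the $S$-algebra $\mathcal F(E_S)$ is generated by $T=u\varphi$, that is, $\mathcal F^j(E_S)=ST^j$ for all $j\geq0$. For a submodule $N\subseteq E_S$, we write $ST^jN$ for the submodule generated by $T^jN$.

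The next lemma is the case of \cite[Proposition 5.2]{K2} that we need. Its proof rests on the correspondence between Frobenius maps and linear maps from \cite[\S3]{LS}.

\begin{lem}\label{Lemma: injective}
Let $N\subseteq E_S$ be a submodule, $m\in E_S$, $b\in S$ and $j\geq0$. Then $b\otimes m\in N^{[p^j]}$ if and only if $bT^jm\in ST^jN$.
\end{lem}

\begin{proof}
The linear map $\theta:F^j_S(E_S)\to E_S$ given by $\theta(s\otimes z)=sT^jz$ sends $N^{[p^j]}$ onto $ST^jN$, so it suffices to show that $\theta$ is injective. If $\psi:F^j_S(E_S)\to E_S$ is any linear map, then $z\mapsto\psi(1\otimes z)$ lies in $\mathcal F^j(E_S)=ST^j$. Hence $\psi$ is a multiple of $\theta$ and vanishes on $\ker\theta$. By (M), $\ker\theta=0$.
\end{proof}

\begin{thm}[{cf.~\cite[Theorem 5.5]{K2}}]\label{Theorem: tight closure}
Let $N\subseteq E_S$ be a submodule with $TN\subseteq N$, and let $Z=\Ann_{E_S}J$ be the stable value of the descending chain $\{ST^jN\}_{j\geq0}$. Let $\eta\geq0$ and $c\in R$ be such that $Z=ST^\eta N$ and $c$ maps to a $p^\eta$-weak test element for $(N,E_S)$. Choose any $r\geq1$ and put $L=(cJ+I)^{\star^ru}$. Then
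\[
N^*_{E_S}=\Ann_{E_S}I_\eta(u^{\nu_\eta}L)=\Ann_{E_S}L^{\sharp u}.
\]
\end{thm}

The formula in \cite{K2} is the equality of the outer terms for $r=\eta\geq1$. The passage to a power of $c$ in the proof below is taken from there.

\begin{proof}
For $k\geq0$ put $M_k=\Ann_E\bigl(I_k(u^{\nu_k}L)+I\bigr)$. The two parts of Lemma \ref{Lemma: operations} give
\[
M_k=\{m\in E_S\mid LT^km=0\}=\{m\in E_S\mid cT^{k+ir}m\in Z\text{ for all }i\geq0\}.
\]
If $m\in N^*_{E_S}$, then Lemma \ref{Lemma: injective} gives $cT^jm\in ST^jN=Z$ for all $j\geq\eta$. Hence $N^*_{E_S}\subseteq M_\eta$.

Conversely, let $m\in M_k$ for some $k$. Write any $j\geq k$ as $k+ir+s$ with $i\geq0$ and $0\leq s<r$. Since $TZ\subseteq Z$,
\[
c^{p^s}T^jm=T^s\bigl(cT^{k+ir}m\bigr)\in Z.
\]
So $c^{p^r}T^jm\in Z=ST^jN$ for all $j\geq\max(k,\eta)$, and Lemma \ref{Lemma: injective} gives $m\in N^*_{E_S}$.

We have shown that $M_k\subseteq N^*_{E_S}\subseteq M_\eta$ for every $k$. Taking $k=\eta$ gives the first equality. By (M), it also follows that $I_\eta(u^{\nu_\eta}L)+I$ is the smallest of the ideals $I_k(u^{\nu_k}L)+I$. It is therefore their intersection $L^{\sharp u}$.
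\end{proof}

\begin{rmk}
Definition \ref{Definition: operations}(c) adds $I$ before intersecting, as the proof of \cite[Theorem 4.8]{K2} does. The theorem also holds if $I$ is added afterwards. Indeed, put $B_k=I_k(u^{\nu_k}L)$. By (M), $\Ann_E\bigcap_kB_k=\sum_k\Ann_EB_k$. Each $m\in\Ann_EB_k$ satisfies $cT^{k+ir}m\in Z$ for all $i\geq0$, and hence, as above, $c^{p^r}T^jm\in Z$ for all $j\gg0$. This last property passes to sums, so
\[
\Ann_{E_S}\textstyle\bigcap_kB_k\subseteq N^*_{E_S}=\Ann_{E_S}B_\eta\subseteq\Ann_{E_S}\bigcap_kB_k.
\]
\end{rmk}

\begin{rmk}
Take $N=0$, $J=R$, $\eta=0$ and $r=1$, so that $c$ is a test element for $(0,E_S)$. The theorem gives $0^*_{E_S}=\Ann_{E_S}(cR+I)^{\star u}$. The operation $\sharp$ can therefore be omitted from the formula for the test ideal in \cite[Corollary 5.7]{K2}. This agrees with the formula used for $F$-finite rings in \cite[\S4]{M2}.
\end{rmk}

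\end{document}
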